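\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\W}{\boldsymbol{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\title{Symplectic integration in finite terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spherical midpoint method is a symplectic time discretization on the non-canonical phase space $(S^2)^n$, given by finitely many equations. We ask whether other symplectic structures admit such a discretization, and find that almost none do. Take any algebraic phase space of dimension at least four, and add to its symplectic form the differential of a generic polynomial 1-form of high degree, however small. Then the identity is the only symplectic map, even locally, that can be defined by finitely many explicit or implicit equations in elementary functions. Hence no non-constant Hamiltonian has a symplectic integrator in finite terms, of any order and with any number of auxiliary variables.

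The proof has two parts. First, we show that exponentials and implicit equations can be eliminated from a family of isotropic submanifolds, so that such families survive degeneration. Second, we degenerate polynomial forms to a rigid form on a power of an elliptic curve, and pass from families of maps to single maps by raising the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A system of $n$ classical spins with energy $H$ evolves by
\begin{equation}
\dot{\w}_i=\w_i\times\frac{\partial H}{\partial \w_i},\qquad \w_i\in S^2\subset\RR^3 .
\end{equation}
Its flow preserves the sum of the area forms of the spheres. McLachlan, Modin and Verdier~\cite{MMVspin} discovered that so does the \emph{spherical midpoint method} $\w\mapsto\W$,
\begin{equation}\label{eq:smm}
\frac{\W_i-\w_i}{\Delta t}=\boldsymbol m_i\times\frac{\partial H}{\partial \w_i}(\boldsymbol m),
\qquad \boldsymbol m_i=\frac{\w_i+\W_i}{|\w_i+\W_i|}.
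\end{equation}
In~\cite{MMVgeom} they traced this fact to the Hopf fibration and to K\"ahler geometry, in search of a strategy for other non-canonical phase spaces. Behind this lies a basic problem of geometric integration: given formulas for a symplectic form $\omega$ and a Hamiltonian $H$, write down a one-step method that preserves $\omega$ exactly.

The known solutions all use some special feature of $\omega$, such as explicit Darboux coordinates~\cite[Ch.~VII]{HLW}, a Lie--Poisson structure~\cite{MMVcoll}, or a potential with half of its components equal to zero~\cite{Ell}. For a general form one can enlarge the phase space and project~\cite{Kra}, or use a symplectic realization, which must either be given~\cite{Cos} or be approximated~\cite{CMV}. The absence of a general method is pointed out in~\cite{Kra}. Symplectic maps are of course abundant, since by Darboux's theorem they depend locally on an arbitrary function of $2n$ variables. The question is whether any of them can be written down.

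We prove that for a generic algebraic symplectic form none can, except the identity. No assumption is made on the format of the method. It may be implicit, use any number of stages and derivatives, and be designed for one form, one Hamiltonian, one step size and one small region of phase space.

Two lines of earlier work are close. It is well known that Darboux's theorem has no algebraic counterpart (see, e.g., \cite[\S5]{BBJ}). For example, $\ud x\wedge\ud y/(xy)$ has no algebraic primitive, and a Hodge-general abelian variety of dimension at least four has no Lagrangian submanifolds~\cite{AC}. These obstructions are cohomological. They vanish for exact forms, and both examples have many algebraic symplectic maps. The other line is Liouville's theory of integration in finite terms, with its extensions to first integrals~\cite{PS} and to implicit functions~\cite{Ris,JK}. It concerns a given ordinary differential equation, whereas here every Hamiltonian and every symplectic approximation to its flow must be excluded at once.

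First, in Section~\ref{sec:algebra}, we study the differential algebra of isotropic fibrations. We show that if one can be given by implicit elementary equations, then one can be given by algebraic functions and logarithms alone, and that the latter property passes to limits. We use Ax's method of differential forms~\cite{Ax} and a variant of Ziglin's lemma~\cite{Zig}; compare the specialization theorem of Casale and Davy~\cite{CD}. The idea of solving exponential equations near infinity comes from~\cite{BM,AKM}, and that of using the toric boundary from~\cite{Gal}.

Second, in Section~\ref{sec:geometry}, we turn to geometry. We construct an exact form whose isotropic submanifolds are governed by elliptic integrals, and we obtain it as a limit of polynomial forms. This excludes elementary symplectic maps between a generic pair of points. To reach all pairs we adapt the Grassmannian technique that Riedl and Yang~\cite{RY} developed for hypersurfaces.

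Some conventions hold throughout. Fields have characteristic zero. Apart from $\RR$, $\CC$ and fields of series they are countable, so they embed in $\CC$. For an extension $L/K$, the space of K\"ahler differentials is $\Omega_{L/K}$, the universal derivation is $\delta$, and the dual space is $\Der(L/K)$. We use multi-index notation, such as $y^m=\prod y_j^{m_j}$ and $m\cdot x=\sum m_jx_j$. The degree of a polynomial differential form is the largest degree of its components.

\subsection{Elementary maps}

The following class is larger than Liouville's explicit one. It is also known as the class of exponentially algebraic functions~\cite{JK}.

\begin{definition}\label{def:elementary}
An analytic germ $f\colon(\CC^m,s_0)\to\CC^N$ is \textbf{elementary} if its components are among analytic germs $x_1(s),\dots,x_\kappa(s)$ that solve a system
\begin{equation}\label{eq:system}
P_j(s,x_1,\dots,x_\kappa,e^{x_1},\dots,e^{x_\kappa})=0,\qquad j=1,\dots,\kappa,
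\end{equation}
where the $P_j$ are complex polynomials and the Jacobian of the system with respect to $x$ is invertible at $s_0$. A real-analytic germ is elementary if its complexification is.
\end{definition}

By concatenating systems one sees that the class is closed under composition, differentiation, inversion and the solution of non-singular equations. It contains roots, logarithms and trigonometric functions. A non-singular algebraic set $M\subset\RR^N$ is locally the graph of an elementary map, so it makes sense to speak of elementary maps on $M$. For elementary $H$ and small $\Delta t$, the method~\eqref{eq:smm} is elementary. So are Runge--Kutta, \textsc{rattle} and collective methods with elementary data: stages and multipliers are simply further unknowns in~\eqref{eq:system}.

Our main result is the following.

\begin{theorem}\label{thm:main}
For every $N\ge2$ there is a number $d_0$ with the following property. Let $\sigma$ be a rational 2-form on $\CC^N$, and let $d\ge d_0$. Let
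\[
\theta=\sum_{i=1}^N\sum_{|\nu|\le d}\theta_{i\nu}z^\nu\,\ud z_i,\qquad \omega=\sigma+\ud\theta,
\]
where the numbers $\theta_{i\nu}$ are algebraically independent over the field generated by the coefficients of $\sigma$. Let $f$ and $f'$ be elementary germs in $m\ge3$ variables, with values in the domain of $\sigma$, such that $(f,f')$ is an immersion. If $f^*\omega=f'^*\omega$, then $f=f'$.
\end{theorem}

The hypothesis holds for Lebesgue almost every real $\theta$. The form $\sigma$ need not be closed on the ambient space.

\begin{corollary}\label{cor:main}
Let $\omega$ be as in Theorem~\ref{thm:main}, with real coefficients. Let $M$ be an open subset of a non-singular algebraic set in $\RR^N$, of dimension at least four, on which $\omega$ is regular and symplectic. Then:
\begin{enumerate}
\item Every elementary germ of a symplectic map $M\to M$ is the identity.
\item Let $H$ be any Hamiltonian whose vector field $X_H$ is non-zero at $\w$, and let $\Phi_{\Delta t}$ be a one-step method with $\Phi_{\Delta t}(\w)=\w+\Delta t\,X_H(\w)+o(\Delta t)$. For no sufficiently small $\Delta t>0$ is $\Phi_{\Delta t}$ both symplectic and elementary near $\w$.
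\item $M$ has no elementary isotropic surface and no elementary Darboux chart.
\end{enumerate}
\end{corollary}

For example, let $M=(S^2)^n$ with $n\ge2$, let $\sigma$ be its standard form, and let the $\theta_{i\nu}$ be numbers $e^{-\sqrt p}$ for distinct large primes $p$. These are algebraically independent by the Lindemann--Weierstrass theorem. By Moser's theorem~\cite{Mos}, an analytic change of variables takes $\omega$ to $\sigma$, so a conjugate of~\eqref{eq:smm} is a symplectic integrator for $\omega$. Yet neither it nor any other symplectic integrator for $\omega$ is elementary.

\section{Differential algebra}\label{sec:algebra}

We shall need the limit of an elementary family of isotropic submanifolds as a parameter $\varepsilon$ in the 2-form tends to zero. Functions such as $e^{z/\varepsilon}$ have no limit, and solutions of implicit equations may collapse. The purpose of this section is to remove both difficulties.

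\subsection{Logarithmic forms}

Let $L/K$ be finitely generated, and let $x\in L^\kappa$ and $y\in(L^*)^\kappa$. In $\Omega_{L/K}$ we consider the closed forms
\begin{equation}
\eta_j(\lambda)=\frac{\delta y_j}{y_j}-\lambda\,\delta x_j,\qquad \eta_j=\eta_j(1).
\end{equation}
The first lemma goes back to Ax~\cite{Ax}.

\begin{lemma}\label{lem:ax}
\begin{enumerate}
\item[(a)] Let $\zeta_1,\dots,\zeta_m\in\Omega_{L/K}$ be closed, let $\cD\subset\Der(L/K)$ be their common kernel, and let $C\subset L$ be the field annihilated by $\cD$. Then $C$ is algebraically closed in $L$, and the $L$-linear relations among the $\zeta_j$ are spanned by relations over $C$. For $f\in C$, the form $\delta f$ is a $C$-linear combination of the $\zeta_j$.
\item[(b)] Let $K$ be algebraically closed in $L$, and let $c\in K^\kappa$. Assume that $\sum c_j\,\delta y_j/y_j$ has no residues on a smooth projective model of $L/K$; this holds if it is exact. Then $c$ lies in the $K$-span of $\{m\in\ZZ^\kappa: y^m\in K\}$, and the form is zero.
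\end{enumerate}
\end{lemma}

\begin{proof}
(a) A derivation that vanishes on $C$ vanishes on elements algebraic over $C$. Express each $\zeta_j$ in terms of a maximal independent subfamily. For $D\in\cD$, Cartan's formula shows that the Lie derivative along $D$ annihilates every $\zeta_j$, so $D$ annihilates the coefficients. If $f\in C$, then $\delta f$ vanishes on $\cD$, so it lies in the span of the $\zeta_j$ and the same argument applies.

(b) Write $c=\sum\gamma_lm_l$ with $m_l\in\ZZ^\kappa$ and with $\gamma_l\in K$ independent over $\QQ$. The residue along a prime divisor is $\sum\gamma_l\ord(y^{m_l})$. Hence $y^{m_l}$ has no zeros or poles, and lies in $K$.
\end{proof}

The next lemma is a form of the rank criterion for rotund varieties; compare~\cite{Kir}.

\begin{lemma}\label{lem:scale}
If the $\eta_j(\lambda)$ are linearly independent over $L$ for some $\lambda\in\QQ$, then so are the $\eta_j$.
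\end{lemma}

\begin{proof}
Suppose the $\eta_j$ are dependent. Let $\cD$ and $C$ be attached to them as in Lemma~\ref{lem:ax}(a), and put $U=\{m\in\ZZ^\kappa:y^m\in C\}$. For $m\in U$ and $D\in\cD$ we have $D(m\cdot x)=Dy^m/y^m=0$. Thus $m\cdot x\in C$, and $m\cdot\eta(\lambda)\in\Omega_{C/K}$ for every $\lambda\in\QQ$.

If $c\in C^\kappa$ and $c\cdot\eta$ vanishes in $\Omega_{L/C}$, then $c\in C\otimes U$ by Lemma~\ref{lem:ax}(b). By part~(a), the map $C\otimes U\to\Omega_{C/K}$, $c\mapsto c\cdot\eta$, is therefore surjective and not injective. So the rank of $U$ exceeds $\dim\Omega_{C/K}$, and the $\eta_j(\lambda)$ are dependent for every $\lambda$.
\end{proof}

We now show that a relation among the $x_j$ allows one exponential to be sent to zero while the other equations remain non-singular. A bar denotes the residue class with respect to a valuation.

\begin{lemma}\label{lem:boundary}
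Assume that $\eta_1,\dots,\eta_\kappa$ is a basis of $\Omega_{L/K}$ and that $L$ is not algebraic over $K(x)$. Then $L$ has a discrete valuation $v$, trivial on $K(x)$ and with residue field $\bar L$ finitely generated over $K$, such that, after a simultaneous change of $x$ and $y$ by an element of $\mathrm{GL}_\kappa(\ZZ)$:
\begin{enumerate}
\item $v(y_j)=0$ for $j<\kappa$, and $v(y_\kappa)>0$.
\item The forms $\bar\eta_j=\delta\bar y_j/\bar y_j-\delta\bar x_j$, for $j<\kappa$, are a basis of $\Omega_{\bar L/K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\lambda$ as an indeterminate. We look for a pole of the leading coefficient of $\Theta(\lambda)=\eta_1(\lambda)\wedge\dots\wedge\eta_\kappa(\lambda)$.

Let $F$ be a field with $K(x)\subset F\subsetneq L$, algebraically closed in $L$. The $\eta_j(\lambda)$ generate a free $F[\lambda]$-module of rank $\kappa$. The leading coefficients of its elements, together with zero, form an $F$-vector space $S(F)\subset\Omega_{L/K}$. A basis of the module with least total degree has leading coefficients independent over $F$, so $\dim_FS(F)\ge\kappa$. Each element of $S(F)$ is a form in $\Omega_{F/K}$ plus an $F$-linear combination of the $\delta y_j/y_j$. By Lemma~\ref{lem:ax}(b),
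\begin{equation}\label{eq:kernel}
\ker\big(S(F)\to\Omega_{L/F}\big)\subset\Omega_{F/K}.
\end{equation}
Call $F$ admissible if $\Omega_{F/K}\subset S(F)$. The algebraic closure of $K(x)$ in $L$ is admissible, because $S(F)$ contains every $\delta x_j$. Choose an admissible $F$ of maximal transcendence degree, and put $e=\trdeg L/F\ge1$.

We claim that $S(F)$ spans $\Omega_{L/F}$ over $L$. Otherwise, Lemma~\ref{lem:ax}(a), applied to the image of $S(F)$ in $\Omega_{L/F}$, gives a field $C$ with $F\subset C\subsetneq L$. If $C=F$, this image has dimension less than $e$ over $F$, and~\eqref{eq:kernel} gives $\dim_FS(F)<\kappa$, which is false. So $C$ is transcendental over $F$. For $f\in C$ there is an element $s\in C\cdot S(F)\subset S(C)$ equal to $\delta f$ in $\Omega_{L/F}$. By~\eqref{eq:kernel} for $C$, we have $s\in\Omega_{C/K}$. The difference $\delta f-s$ vanishes in $\Omega_{C/F}$, so it lies in $C\cdot\Omega_{F/K}\subset S(C)$. Hence $\delta f\in S(C)$, and $C$ is admissible. This contradicts maximality and proves the claim.

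Thus $S(F)$ contains a basis of $\Omega_{L/K}$ that extends a basis of $\Omega_{F/K}$. The exterior product of this basis is an $F^*$-multiple of the leading coefficient of $\Theta(\lambda)$. That coefficient is therefore the product of a volume form of $F/K$ and a non-zero form
\[
\xi=\sum_J c_J\bigwedge_{j\in J}\frac{\delta y_j}{y_j}\in\Omega^e_{L/F},\qquad c_J\in F .
\]

Let $Y$ be a smooth projective model of $L/F$ on which the zeros and poles of the $y_j$ form a normal crossing divisor, with complement $Y^\circ$. Then $\xi$ has a pole on $Y$. To see this, embed $F$ in $\CC$. A non-zero form with logarithmic poles has a non-zero class in $H^e(Y^\circ,\CC)$~\cite[3.2.13--14]{Del}. The class of $\xi$ comes from $H^e((\CC^*)^\kappa)$, which is pure of weight $2e$. If $\xi$ were holomorphic, its class would also come from $H^e(Y)$, which is pure of weight $e$. This is impossible.

Let $v$ be the valuation of a polar divisor of $\xi$. Then $\trdeg\bar L/K=\kappa-1$ and some $v(y_j)$ is non-zero, so we can arrange~(1). This changes $\Theta(\lambda)$ at most by a sign. The form $\Theta(\lambda)$ has at most a simple pole along $v$, with residue
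\[
\pm v(y_\kappa)\,\bar\eta_1(\lambda)\wedge\dots\wedge\bar\eta_{\kappa-1}(\lambda).
\]
Since the leading coefficient of $\Theta(\lambda)$ has a pole, this polynomial in $\lambda$ is not zero. Now~(2) follows from Lemma~\ref{lem:scale}.
\end{proof}

\subsection{Limits of isotropic fibrations}

A \emph{differential field} $R$ carries $r$ commuting derivations $\partial_1,\dots,\partial_r$. Forms over $R$ are exterior forms in symbols $\ud u_1,\dots,\ud u_r$, and $\ud f=\sum\partial_if\,\ud u_i$. A \emph{logarithm} of $f\in R^*$ is an element $\ell$ with $\ud\ell=\ud f/f$. A \emph{logarithmic extension} is a finite tower in which each step is either finite algebraic or the adjunction of a transcendental logarithm. We allow $f=1$, that is, new constants.

\begin{definition}
A 2-form $\Psi$ over $R$ is \textbf{$p$-solvable} over $R$ if some logarithmic extension of $R$ contains $q_1,\dots,q_p$ with
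\begin{equation}\label{eq:solvable}
\ud q_1\wedge\dots\wedge\ud q_p\ne0,\qquad \Psi\wedge\ud q_1\wedge\dots\wedge\ud q_p=0 .
\end{equation}
\end{definition}

The second condition says that $\Psi$ vanishes on the common kernel of the $\ud q_j$; in other words, the level sets of $q$ are isotropic.

For $b\in R$, let $R((\tau))_b$ be the field of Laurent series with $\ud\tau=\tau\,\ud b$. Thus $\tau$ is a small parameter if $b=0$, and a small multiple of $e^b$ in general. On $R[[\tau]]$, taking the constant term $f\mapsto\bar f$ commutes with $\ud$.

\begin{lemma}\label{lem:limit}
Let $L$ be a differential subfield of $R((\tau))_b$, and let $\Psi$ be a 2-form over $L$ with coefficients in $R[[\tau]]$. If $\Psi$ is $p$-solvable over $L$, then $\bar\Psi$ is $p$-solvable over $R$.
\end{lemma}

\begin{proof}
We are free to enlarge $R$ by a logarithmic extension and to replace $(\tau,b)$ by $(\tau^{1/m},b/m)$. By Puiseux's theorem, every finite extension of $L$ embeds in such an enlargement. A series $f=f_0\tau^\nu(1+h)$ with $\ord h>0$ has the logarithm
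\begin{equation}\label{eq:log}
\log f_0+\nu b+\log(1+h)\in R(\log f_0)[[\tau]],
\end{equation}
which is transcendental over $R((\tau))$ when $\log f_0$ is adjoined as a new transcendental. Hence every logarithmic extension of $L$ embeds in an enlargement, and we may assume $q_j\in R((\tau))_b$.

We modify the $q_j$ one at a time, preserving~\eqref{eq:solvable}, so that they lie in $R[[\tau]]$ and the $\ud\bar q_j$ are independent. Taking constant terms then proves the lemma.

Suppose this has been done for $q=(q_1,\dots,q_{j-1})$. Let $I$ be the set of $f\in R$ for which $\ud f$ has the form $\sum_{i<j}(D_if)\,\ud\bar q_i$. By Cartan's lemma applied to $\ud^2f=0$, the operators $D_i$ preserve $I$ and commute. The Taylor series
\[
\tilde f=\sum_{\nu}\frac{D^\nu f}{\nu!}\,(q-\bar q)^\nu\in R[[\tau]]
\]
has constant term $f$ and satisfies $\ud\tilde f=\sum_{i<j}\widetilde{D_if}\,\ud q_i$.

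If $q_j$ has a pole, replace it by its logarithm~\eqref{eq:log}. Then $q_j\in R[[\tau]]$, and $\Delta=\ud q_1\wedge\dots\wedge\ud q_j$ has finite non-negative order. If the order is positive, then $f=\bar q_j$ lies in $I$. The series $q_j-\tilde f$ has positive order, and is non-zero because $\Delta\ne0$. Replace $q_j$ by $\log(q_j-\tilde f)$. This is again a power series in the same $\tau$, and $\Delta$ is divided by $q_j-\tilde f$. After finitely many steps $\Delta$ has order zero.
\end{proof}

\subsection{Elimination of exponentials}

Let $K$ be a differential field, and suppose that $\eta_1,\dots,\eta_\kappa$ is a basis of $\Omega_{L/K}$. The $\partial_i$ then extend uniquely to $L$ in such a way that
\begin{equation}\label{eq:exp}
\ud y_j=y_j\,\ud x_j,\qquad j=1,\dots,\kappa .
\end{equation}
The extensions commute, since a commutator is a $K$-derivation that annihilates every $\eta_j$. We call $L$ an \emph{exponential extension} of $K$ of length $\kappa$. For the same reason, a $K$-embedding of $L$ into a differential extension of $K$ commutes with the derivations as soon as the images of $x$ and $y$ satisfy~\eqref{eq:exp}.

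\begin{theorem}\label{thm:elimination}
If a 2-form $\Psi$ over $K$ is $p$-solvable over an exponential extension $L$ of $K$, then it is $p$-solvable over $K$.
\end{theorem}

\begin{proof}
We use induction on the length $\kappa$. For $\kappa=0$ the extension is finite, and there is nothing to prove.

\emph{Case 1: $L$ is algebraic over $K(x)$.} Then $x$ is a transcendence basis, and we send it to infinity. Let $\gamma_1,\dots,\gamma_\kappa$ and $\tau$ be new constants. The substitution $x_j\mapsto\gamma_j/\tau$ extends to a $K$-embedding $\iota_0\colon L\to R_0((\tau^{1/m}))$, with $R_0$ finite over $K(\gamma)$. Let $b_j\tau^{n_j}$ be the leading term of $\iota_0(y_j)$, and put $R=R_0(\log b_1,\dots,\log b_\kappa)$. For $\xi\in R[[\tau^{1/m}]]^\kappa$, Taylor's formula for $\gamma\mapsto\gamma+\tau\xi$ defines another $K$-embedding,
\[
\iota_\xi(f)=\sum_\nu\frac{(\tau\xi)^\nu}{\nu!}\,\partial_\gamma^\nu\iota_0(f).
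\]
It satisfies
\[
\iota_\xi(x_j)=\gamma_j/\tau+\xi_j,\qquad \iota_\xi(y_j)=b_j\tau^{n_j}\big(1+h_j(\xi)\big),
\]
where $\ord h_j(\xi)>0$ and $\ord(h_j(\xi)-h_j(\xi'))\ge1+\ord(\xi-\xi')$. By contraction, the equations
\[
\xi_j=\log b_j+\log\big(1+h_j(\xi)\big)
\]
have a solution. For this $\xi$ the images of $x$ and $y$ satisfy~\eqref{eq:exp}. The coefficients of $\Psi$ lie in $K$, so $\bar\Psi=\Psi$. By Lemma~\ref{lem:limit}, $\Psi$ is $p$-solvable over $R$, which is a logarithmic extension of $K$.

\emph{Case 2: $L$ is not algebraic over $K(x)$.} Take $v$ from Lemma~\ref{lem:boundary}, with uniformizer $\pi$, and put $m=v(y_\kappa)$. Complete $L$, and make a finite unramified extension so that the residue field $R$ contains an $m$-th root of the residue of $y_\kappa/\pi^m$. Let $O$ be the resulting valuation ring. With $\bar x_j,\bar y_j$ for $j<\kappa$, the field $R$ is an exponential extension of $K$ of length $\kappa-1$.

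Any lift of a transcendence basis of $R/K$ determines a $K$-embedding $\rho\colon R\to O$ that splits the residue map. Consider the errors
\[
E_j=\log\big(y_j/\rho(\bar y_j)\big)-\big(x_j-\rho(\bar x_j)\big)\in\pi O,\qquad j<\kappa .
\]
By changing the lift, we can replace $\rho$ by $\rho+\pi^nD$ modulo $\pi^{n+1}$, for any $n\ge1$ and any $D\in\Der(R/K)$. This changes $E_j$ by $-\pi^n\bar\eta_j(D)$ modulo $\pi^{n+1}$. As the $\bar\eta_j$ are a basis, successive approximation gives a $\rho$ for which all $E_j$ vanish.

Identify $R$ with $\rho(R)$, and choose a uniformizer $\tau$ with $y_\kappa=\tau^m\exp(x_\kappa-\bar x_\kappa)$. Then $O=R[[\tau]]$, and all the equations~\eqref{eq:exp} hold in $R((\tau))_b$ with $b=\bar x_\kappa/m$. By Lemma~\ref{lem:limit}, $\Psi$ is $p$-solvable over $R$, and by induction over $K$.
\end{proof}

\section{Algebraic and symplectic geometry}\label{sec:geometry}

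The equation $f^*\omega=f'^*\omega$ says that $(f,f')$ is isotropic for the difference of two copies of $\omega$. In this section we exclude such isotropic threefolds, first for a model form, then for polynomial forms at generic points, and finally everywhere off the diagonal. The letter $k$ denotes a countable algebraically closed subfield of $\CC$.

\subsection{A rigid form on a power of an elliptic curve}

Let $E$ be the elliptic curve $y^2=x^3-x+1$. Its $j$-invariant $-6912/23$ is not an integer, so $\operatorname{End}E=\ZZ$. The forms $\ud x/y$ and $x\,\ud x/y$ have no residues, and their classes are a basis of $H^1(E,\CC)$.

Fix $g\ge1$, and let $c_1,\dots,c_g,c_1',\dots,c_g'$ be square roots of distinct primes. They are linearly independent over $\QQ$. On $E^g$ put $\alpha_i=\ud x_i/y_i$ and
\[
\alpha=\sum_i c_i\alpha_i,\qquad
\beta=\sum_i c_ix_i\alpha_i,\qquad
\chi=2\sum_{i<j}c_ic_j\,\frac{y_i+y_j}{x_i-x_j}\,(\alpha_i-\alpha_j).
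\]
For the vector fields $D_i$ dual to the $\alpha_i$, the equation of $E$ gives
\[
(D_i+D_j)\frac{y_i+y_j}{x_i-x_j}
=\frac{\tfrac32(x_i^2+x_j^2)-(x_i^2+x_ix_j+x_j^2)}{x_i-x_j}=\frac{x_i-x_j}2 .
\]
Hence $\ud\chi=\sum_{i<j}c_ic_j(x_j-x_i)\,\alpha_i\wedge\alpha_j=\alpha\wedge\beta$. With one more variable $t$, we obtain the exact form
\begin{equation}\label{eq:exact}
\ud(\chi-t\alpha)=\alpha\wedge(\beta+\ud t).
\end{equation}

Let $X\subset E^g$ be a dense affine open set, defined over $\QQ$, on which these forms are regular. Let $X'$ be a second copy, with forms $\alpha',\beta',\chi'$ defined by the constants $c_i'$. On $Z=X\times\CC\times X'\times\CC$ we consider
\begin{equation}
\Psi_0=\alpha\wedge(\beta+\ud t)-\alpha'\wedge(\beta'+\ud t').
\end{equation}
This form has rank four, so its analytic isotropic submanifolds are plentiful. The next result says that no three-dimensional family of directions can be cut out isotropically by logarithmic first integrals.

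\begin{proposition}\label{pro:model}
Let $R$ be a finite extension of $k(u_1,\dots,u_r)$, with $r\ge3$ and $\partial_i=\partial/\partial u_i$. Let $w$ be an $R$-valued point of $Z$ with $\trdeg k(w)/k=r$. Then $w^*\Psi_0$ is not $(r-3)$-solvable over $R$.
\end{proposition}

\begin{proof}
Suppose it is, and replace $R$ by a logarithmic extension containing $q_1,\dots,q_{r-3}$. Let $\cG$ be the three-dimensional space of $R$-linear combinations of the $\partial_i$ that annihilate $q$. It is the common kernel in $\Der(R/k)$ of the closed forms
\begin{equation}\label{eq:conormal}
\delta q_j\quad\text{and}\quad\delta\ell-\delta f/f,
\end{equation}
where $\ell=\log f$ runs through the logarithms in the tower.

We omit $w^*$ from the notation. The four closed forms $\alpha$, $\beta+\delta t$, $\alpha'$, $\beta'+\delta t'$ map $\cG$ onto an isotropic subspace of $R^4$, which has dimension at most two. Their common kernel $\cD$ in $\cG$ is therefore not zero. Let $C$ be the field annihilated by $\cD$. The annihilator $V$ of the isotropic subspace consists of the $(v,v')\in R^2\times R^2$ for which
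\begin{equation}\label{eq:relation}
v_1\alpha+v_2(\beta+\delta t)+v_1'\alpha'+v_2'(\beta'+\delta t')
\end{equation}
is a linear combination of the forms~\eqref{eq:conormal}. The space $V$ is coisotropic for the symplectic form $\det\oplus(-\det)$. By Lemma~\ref{lem:ax}(a), it is spanned by vectors for which all the coefficients in this relation lie in $C$.

Let $\varphi_i,\varphi_i'\in E(R)$ be the components of $w$. They do not all lie in $E(C)$. Otherwise each $D\in\cD$ would annihilate them, hence also $t$ and $t'$, hence every $u_i$, and so $D=0$.

Embed $C$ in $\CC$, and let $Y$ be the complex projective manifold obtained from a smooth model of $R/C$. The $\varphi_i,\varphi_i'$ are morphisms $Y\to E$. Modulo constant maps they generate a non-zero free abelian group $\Gamma$. A basis of $\Gamma$ gives a map $Y\to E^l$. Its image lies in no translate of a proper abelian subvariety, because $\operatorname{End}E=\ZZ$. Consequently the pullback map
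\begin{equation}\label{eq:injective}
\Gamma\otimes H^1(E,\CC)\to H^1(Y,\CC)
\end{equation}
is injective.

Take one of the spanning vectors $(v,v')$ of $V$. On $Y$, the form~\eqref{eq:relation} is an exact form plus a combination of forms $\ud f/f$ with constant coefficients. It has no residues, so it is exact by Lemma~\ref{lem:ax}(b). Identify $v$ with the class of $(v_1+v_2x)\,\ud x/y$, and similarly $v'$. By~\eqref{eq:injective},
\[
\sum_ic_i\,\varphi_i\otimes v+\sum_ic_i'\,\varphi_i'\otimes v'=0 .
\]
Fix a non-zero homomorphism $\Gamma\to\ZZ$, and let $m_i,m_i'$ be its values at $\varphi_i,\varphi_i'$. It follows that $V$ lies in the plane
\[
(c\cdot m)\,v+(c'\cdot m')\,v'=0 .
\]
The independence of the constants gives $(c\cdot m)^2\ne(c'\cdot m')^2$, so $\det\oplus(-\det)$ is non-degenerate on this plane. Such a plane contains no coisotropic subspace, a contradiction.
\end{proof}

\subsection{Degeneration of polynomial forms}

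To obtain $\Psi_0$ from a single polynomial form, we place both copies of $X$ in one hypersurface.

\begin{lemma}\label{lem:hypersurface}
Let $N=g+1$. The set $X$ can be chosen so that the disjoint union $X\sqcup X'$ is isomorphic, over $\QQ$, to a hypersurface $\{P=0\}\subset\CC^N$.
\end{lemma}

\begin{proof}
The function $y_1+\dots+y_g$ generates the function field of $E^g$ over $\QQ(x)=\QQ(x_1,\dots,x_g)$. Let $F(x,u)\in\QQ[x,u]$ be its monic minimal polynomial, and put $G(x,u)=F(x,u)F(x,u-1)$. The roots of $G$ are distinct and non-zero. Let $h(x)$ be the product of the discriminant of $G$, of $G(x,0)$, of the $x_i^3-x_i+1$, and of the $x_i-x_j$ with $i<j$. Let $X$ be the part of the affine $E^g$ where $h\ne0$.

Both $X\sqcup X'$ and $\{G=0,\ h\ne0\}$ are finite \'etale covers of $\{h\neq0\}$, and they have the same generic fibre. Hence they are isomorphic. With $n=\deg_uG$, put
\[
P(x,v)=(hv)^n\,G\big(x,1/(hv)\big).
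\]
Since $P\equiv1$ modulo $hv$, the function $hv$ is invertible on $\{P=0\}$. The substitution $u=1/(hv)$ identifies $\{P=0\}$ with $\{G=0,\ h\ne0\}$.
\end{proof}

Choose polynomial 1-forms $\hat\chi$ and $\hat\alpha$ on $\CC^N$, with algebraic coefficients, that restrict to $\chi,\alpha$ on $X$ and to $\chi',\alpha'$ on $X'$. Put
\[
d_N=\max(\deg\hat\chi,\ \deg P\hat\alpha).
\]
For a fixed degree $d$, let $\cE_N$ be the space of forms $\ud\theta$ on $\CC^N$ with $\deg\theta\le d$.

\begin{definition}
A rational 2-form $\omega$ on $\CC^N$ \textbf{links} two distinct points $a,a'$ of its domain if there is an elementary immersion $(f,f')\colon(\CC^3,0)\to(\CC^{2N},(a,a'))$ with $f^*\omega=f'^*\omega$. The \textbf{defect} of $\varpi\in\cE_N$ over $k$ is $\dim\cE_N-\trdeg k(\varpi)/k$, where $k(\varpi)$ is generated by the coefficients of $\varpi$.
\end{definition}

\begin{proposition}\label{pro:generic}
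Let $d\ge d_N$. Let the rational 2-form $\sigma$ and the points $a,a'$ be defined over $k$. If $\varpi\in\cE_N$ has defect zero over $k$, then $\sigma+\varpi$ does not link $a$ and $a'$.
\end{proposition}

\begin{proof}
Suppose that $(f,f')$ links them. After an affine change of coordinates over $k$, we have $a\in X$ and $a'\in X'$.

\emph{Step 1: the degeneration.} Choose $\varepsilon\in\CC$ transcendental over $k(\varpi)$, and put
\[
\varpi_1=\varpi-\varepsilon^{-1}\,\ud(\hat\chi-\varepsilon^{-1}P\hat\alpha)\in\cE_N .
\]
The field $k(\varpi_1,\varepsilon)=k(\varpi,\varepsilon)$ has transcendence degree $\dim\cE_N+1$ over $k$. Hence $\varepsilon$ is transcendental over the algebraic closure $k_1$ of $k(\varpi_1)$, and may be treated as a variable. On $\CC^N\times\CC$, with coordinates $(z,t)$, consider
\begin{equation}\label{eq:psi}
\psi=\ud(\hat\chi-t\hat\alpha)+\varepsilon(\sigma+\varpi_1).
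\end{equation}
On the hypersurface $P(z)=\varepsilon t$ it equals $\varepsilon(\sigma+\varpi)$. Let $\psi'$ be the same form on a second copy of $\CC^N\times\CC$. The germ
\[
w=\big(f,\ P(f)/\varepsilon,\ f',\ P(f')/\varepsilon\big)
\]
is isotropic for $\psi-\psi'$, and $w(0)=(a,0,a',0)$.

Let $A=k_1[\varepsilon,w]$, a ring of germs, let $K$ be its field of fractions, and let $r=\trdeg K/k_1(\varepsilon)$. Evaluation at $0$ maps $A$ to $k_1[\varepsilon]$. Composing with $\varepsilon\mapsto0$ gives a maximal ideal $\mathfrak m$ that contains $\varepsilon$. Let $\mathfrak p\subset\mathfrak m$ be a minimal prime over $\varepsilon A$. By Krull's principal ideal theorem, $A/\mathfrak p$ has transcendence degree $r$ over $k_1$. Choose components $u_1,\dots,u_r$ of $w$ that are algebraically independent over $k_1$ modulo $\mathfrak p$. They form a transcendence basis of $K/k_1(\varepsilon)$, and we give $K$ the derivations $\partial_i=\partial/\partial u_i$. Let $\Psi$ be the 2-form over $K$ obtained by substituting $w$ in $\psi-\psi'$.

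\emph{Step 2: $\Psi$ is $(r-3)$-solvable over $K$.} Write $(f,f')$ in the form~\eqref{eq:system}. Let $L\supset K$ be the field of meromorphic germs generated over $k_1(\varepsilon)$ by $s_1,s_2,s_3$, the $x_j$, the $y_j=e^{x_j}$, and the coefficients $\gamma$ of the $P_j$. The derivations $\partial/\partial s_i$ preserve $L$ and span a three-dimensional space $\cG\subset\Der(L/k_1(\varepsilon))$.

The forms $\delta y_j/y_j-\delta x_j$ and $\delta\gamma$ vanish on $\cG$. Differentiating~\eqref{eq:system} shows that, modulo these forms, $\Omega_{L/k_1(\varepsilon)}$ is spanned by the three $\delta s_i$. So they span the annihilator of $\cG$. Each of them has the shape $\delta y/y-\delta x$, with $y=1$ allowed.

As $(f,f')$ is an immersion, no non-zero element of $\cG$ annihilates $K$. Hence $r\ge3$, and the forms above span $\Omega_{L/K}$. Selecting a basis among them makes $L$ an exponential extension of $K$. The common kernel of the selected forms is $\sum L\partial_i$, and $\cG$ is cut out in it by $r-3$ further forms $\delta y/y-\delta x$. The corresponding elements $q=\log y-x$ satisfy~\eqref{eq:solvable}, because $\Psi$ vanishes on $\cG$. Thus $\Psi$ is $(r-3)$-solvable over $L$, and by Theorem~\ref{thm:elimination} over $K$.

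\emph{Step 3: the limit.} Take a discrete valuation ring of $K$ that dominates $A_{\mathfrak p}$. Its valuation extends the $\varepsilon$-adic valuation of $k_1(u)(\varepsilon)$. By Puiseux's theorem, $K$ embeds in $R((\tau))_0$, where $\tau^m=\varepsilon$ and $R$ is finite over $k_1(u)$. The embedding commutes with the $\partial_i$, since $K$ is algebraic over $k_1(u,\varepsilon)$. It takes $A_{\mathfrak p}$ into $R[[\tau]]$, and the constant term map on $A$ has kernel $\mathfrak p$.

We have $P(\bar f)=P(\bar f')=0$. Since $\mathfrak p\subset\mathfrak m$, the point $\bar f$ specializes to $a$, so it lies in the component $X$. Likewise $\bar f'$ lies in $X'$. Hence $\bar w$ is an $R$-valued point of $Z$, with $\trdeg k_1(\bar w)/k_1=r$. The denominators of $\sigma$ do not vanish at $a$ or $a'$, so they become units in $A_{\mathfrak p}$. By~\eqref{eq:psi} and~\eqref{eq:exact}, the form $\Psi$ has coefficients in $R[[\tau]]$ and $\bar\Psi=\bar w^*\Psi_0$. Lemma~\ref{lem:limit} shows that $\bar w^*\Psi_0$ is $(r-3)$-solvable over $R$. This contradicts Proposition~\ref{pro:model}.
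\end{proof}

\subsection{Rigidity of symplectic maps}

Proposition~\ref{pro:generic} does not yet exclude a single symplectic map, because the points of its graph depend on the form. This dependence produces a positive but bounded defect. Following the idea of~\cite{RY}, we remove it by adding variables. A form on $\CC^N$ is regarded as a form on $\CC^{N+1}$ by pullback under the projection.

\begin{lemma}\label{lem:raise}
Let $\sigma$, $a$ and $a'$ be defined over $k$. Assume that $\varpi\in\cE_N$ has positive defect over $k$ and that $\sigma+\varpi$ links $a$ and $a'$. Then there is $\varpi'\in\cE_{N+1}$, of smaller defect over $k$, such that $\sigma+\varpi'$ links $(a,0)$ and $(a',0)$.
\end{lemma}

\begin{proof}
Let $B\subset\cE_N$ be the smallest subvariety defined over $k$ that contains $\varpi$. It is irreducible, and its codimension is the defect. Let $\Lambda$ be the space of affine functions on $\CC^N$ that vanish at $a$ and $a'$. For $\ell\in\Lambda$ put $i_\ell(z)=(z,\ell(z))$, and define
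\[
B_\ell=\{\varpi'\in\cE_{N+1}:i_\ell^*\varpi'\in B\},\qquad B'=\overline{\bigcup\nolimits_{\ell\in\Lambda}B_\ell}.
\]
The variety $B_0$ is the product of $B$ and a vector space, and has the same codimension as $B$. Pullback by the shear $z_{N+1}\mapsto z_{N+1}-\ell(z)$ takes $B_0$ to $B_\ell$. This gives a dominant morphism $\Lambda\times B_0\to B'$ over $k$, so $B'$ is irreducible.

Choose a generic point of $\Lambda\times B_0$ over $k$ that projects to $\varpi$. Its image $\varpi'$ is a generic point of $B'$, and $i_\ell^*(\sigma+\varpi')=\sigma+\varpi$. Composing $f$ and $f'$ with $i_\ell$, we see that $\sigma+\varpi'$ links $(a,0)$ and $(a',0)$. It remains to prove that $B'\ne B_0$.

Suppose $B'=B_0$. Let $\varpi_1\in B$, let $\ell\in\Lambda$, and let $\xi$ be a 1-form on $\CC^N$ of degree at most $d-1$. Then
\[
\varpi_1+\ud\big((\ell(z)-z_{N+1})\,\xi\big)\in B_\ell\subset B_0 ,
\]
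so $\varpi_1+\ud(\ell\xi)\in B$. Thus $B$ is invariant under translation by the forms $\ud(\ell\xi)$.

These forms span $\cE_N$. Indeed, take affine coordinates with $z_2,\dots,z_N\in\Lambda$. A monomial 1-form that is not of the type $\ell\xi$ is either $z_1^n\,\ud z_1$, which is closed, or $z_1^n\,\ud z_j$ with $j\ge2$, which has the same differential as $-nz_jz_1^{n-1}\,\ud z_1$. Hence $B=\cE_N$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d_0=\max(d_N,d_{N+1},\dots,d_{3N})$, and suppose $f\ne f'$. Move the base point slightly, so that the values $a$ of $f$ and $a'$ of $f'$ are distinct. Restrict $f$ and $f'$ to a three-dimensional affine subspace through that point. This shows that $\omega$ links $a$ and $a'$.

Let $k$ be the algebraic closure of the field generated by the coefficients of $\sigma$ and the $2N$ coordinates of $a$ and $a'$. By the hypothesis on $\theta$, the defect of $\ud\theta$ over $k$ is at most $2N$. After at most $2N$ applications of Lemma~\ref{lem:raise}, we obtain a form $\varpi$ of defect zero, in at most $3N$ variables, such that $\sigma+\varpi$ links two points defined over $k$. This contradicts Proposition~\ref{pro:generic}.
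\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For~(1), let $\Phi$ be the germ, let $f$ be an elementary parametrization of $M$, and apply the theorem with $f'=\Phi\circ f$. Part~(2) follows, because $\Phi_{\Delta t}(\w)\ne\w$ for small $\Delta t>0$.

For~(3), let $f(s_1,s_2)$ be an elementary isotropic immersion, and let $f'(s_3)$ parametrize a line. Then $(f,f')$ is an immersion in three variables with $f^*\omega=0=f'^*\omega$ and $f\ne f'$, which is impossible. An elementary Darboux chart would have an elementary inverse, and its restriction to a suitable coordinate plane would be such an $f$.
\end{proof}

The restriction on the dimension is necessary. On a single sphere, with height $z$ and longitude $\phi$, a polynomial area form $\varrho\,\ud z\wedge\ud\phi$ has the elementary Darboux coordinates $z$ and $\int\varrho\,\ud\phi$. The classical midpoint method in these coordinates is elementary and symplectic whenever $H$ is elementary.

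Three questions are left open. The number $d_0$ is effective but large, and we do not know the least degree at which rigidity sets in. The theorem concerns generic forms, so it does not decide special classes such as K\"ahler or guiding-centre forms. Finally, our model form is tamed by elliptic integrals, and a different model would be needed to exclude methods that also use exact quadratures.

\end{document}
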